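# Logarithmic terms in the energy of a quantized vortex in pure and doped helium drops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within density functional theory, we determine the large-$N$ energy of a droplet of $N$ atoms threaded by a quantized vortex, with or without a dopant. The usual liquid drop formula misses two divergent terms, of order $\log^3N$ and $\log^2N$, which arise because the surface yields to the vortex. We obtain both exactly. The new formula is proved by matching upper and lower bounds for a class of zero-range functionals, assuming nothing about the shape of the drop or of the core except axial symmetry. It fixes the critical radius in the extrapolation rule for dopant+vortex complexes up to a bounded error.

---

Quantized vortices in $^4$He droplets have been detected through the dopants that they trap, first in deposition experiments [1] and then by x-ray diffraction [2]. The energy of a vortex decides whether a dopant can pay for its formation, and at which angular velocity it becomes favorable (see Ref. [3] for a review). The droplets in these experiments are far too large for microscopic calculations, so one needs to know how this energy depends on $N$.

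The standard answer is the liquid drop formula of Dalfovo, Mayol, Pi, and Barranco [4],
$$\Delta E_{\rm V}(N)=\alpha N^{1/3}+\beta N^{1/3}\log N+\gamma N^{-1/3}.\tag{1}$$
Its form comes from a hollow core in a rigid sphere. Those authors fitted it to finite-range density functional results for $N\le1000$, and used it to find the size $N_{\rm cr}$ below which a dopant+vortex complex is favored. Diffusion Monte Carlo energies agree with it for small drops [5].

Curved vortices and their decay were studied with the hollow-core model in Refs. [6,7]. The work closest to ours is that of Lehmann and Schmied [7], who let the sphere relax to an ellipsoid and computed the energy gain numerically. It is also known that a vortex draws a dimple in a flat surface [8], and shapes of superfluid drops with angular momentum were considered in Ref. [9]. For a different self-bound fluid, Le [10] recently derived the analog of the first two terms of (1) by formal matching, leaving upper and lower bounds open.

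Here we find the next two terms and bound the remainder. We use the Feynman–Onsager velocity field, as in Ref. [4], with the zero-range functional
$$\mathcal E[\rho]=\int\Big\{A|\nabla\sqrt\rho|^2+d|\nabla\rho|^2+e(\rho)+\frac{A\rho}{r^2}\Big\}.\tag{2}$$
Here $A=\hbar^2/2m$, $d\ge0$, and $r$ is the distance from the $z$-axis. Let $E_{\rm V}(N)$ be the infimum of (2) over axially symmetric densities with $N$ atoms. Let $E(N)$ be the infimum without the last term, and put $\Delta E_{\rm V}=E_{\rm V}-E$.

Let $\mu_0<0$ be the minimum of $e(\rho)/\rho$, reached at the saturation density $\rho_0$. We introduce $u=\int_0^\rho(A/4\rho'+d)^{1/2}d\rho'$, write $\rho=n(u)$, and choose the unit of energy so that $n(1)=\rho_0$. With $W=e-\mu_0\rho$,
$$\mathcal E-\mu_0N=\int\big[|\nabla u|^2+W(u)+An(u)/r^2\big].$$
We assume that $W$ is of class $C^3$ on $[0,\infty)$, that it vanishes only at $u=0$ and $u=1$, with $W''>0$ at both points, and that $W/n\to\infty$ at large $u$. These conditions hold for the Stringari–Treiner helium functional [11], for the one-component Lee–Huang–Yang droplet functional [12], and for the cubic-quintic model.

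The surface tension is $\sigma=2\int_0^1\sqrt W\,du$, and we set $\ell=A\rho_0/\sigma$. A radial profile $0\le y(r)\le1$ has, inside radius $b$, the energy per unit length
$$I_b[y]=\int_0^b\big[y'^2+W(y)+An(y)/r^2\big]\,2\pi r\,dr .$$
Let $I(b,y)$ be the infimum at given end value $y$. The core parameter $a$ is defined by the line energy in the bulk liquid:
$$I(b,1)=T(b)+o(1)\quad(b\to\infty),\qquad T(b)=2\pi\sigma\ell\log(b/a).\tag{3}$$

Our main result is the following. With $R=(3N/4\pi\rho_0)^{1/3}$ and $\Lambda=\log(2R/a)$, as $N\to\infty$,
$$\boxed{\;\Delta E_{\rm V}=4\pi\sigma\ell R(\Lambda-1)-\pi\sigma\ell^2\Big(\tfrac23\Lambda^3-\Lambda^2\Big)+O(\Lambda).\;}\tag{4}$$
The first term is the hollow-core energy. No choice of $\alpha,\beta,\gamma$ in (1) reproduces the second, which behaves as $-(2\pi/81)\sigma\ell^2\log^3N$.

The proof uses Modica's decomposition of a diffuse interface into level surfaces [13]. Curvature corrections to such interface energies were established in Ref. [14]. They are of order $R$ here, and we must go well below that order. In what follows $C$ and $c$ are positive constants independent of $N$, whose values may change from line to line.

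We begin with the core. For $1/4\le y\le1$, completing the square gives
$$W(y)+An(y)/r^2\ge\sigma\ell/r^2+c(1-y)^2-C/r^4.\tag{5}$$
A rise of $y$ from $1/4$ to $1/2$ outside a radius $b'$ costs at least $cb'$ in the terms $y'^2+c(1-y)^2$. Applying these two facts beyond the last radius $b'\ge1$ where $y\le1/4$ (or beyond $1$, if there is none) shows that $I(b,1)-2\pi\sigma\ell\log b$ is bounded below. It is also nonincreasing, since a profile can be continued by $y=1$. Hence $a$ exists and $I(b,1)\ge T(b)$. Continuing a profile linearly to $1$ over a unit length then gives
$$I(b,y)\ge T(b)-Cb(1-y)^2\qquad(b\ge1).\tag{6}$$

We need a stronger bound when $y$ is not too close to $1$. Put $\eta(r)=1-K/r$ and $\hat T(r)=T(r)+1/r$. If $K$ and then $r_0$ are chosen large enough, then for all $b\ge r_0$
$$I(b,y)\ge cby^2\quad(y\le\tfrac12),\qquad I(b,y)\ge\hat T(b)\quad\big(\tfrac14\le y\le\eta(b)\big).\tag{7}$$
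For the first bound, either the profile stays within $y/2$ of its end value on $[b-1,b]$, where then $W\ge cy^2$, or the gradient term pays. This also proves the second bound for $y\le1/2$.

For $y\ge1/2$, fix a large $r_1$. Let $b'$ be the last radius in $[r_1,b]$ at which the profile is outside $(1/4,\,1-1/r)$, or $b'=r_1$ if there is none. By (5), the energy in $[b',b]$ is at least $T(b)-T(b')+\kappa$, with
$$\kappa=\int_{b'}^b[y'^2+c(1-y)^2]\,2\pi r\,dr .$$
There are three cases.

1. If $b'=r_1$, then $\kappa\ge c\log(b/r_1)\ge T(r_1)+1$.
2. If $y(b')=1/4$, then $\kappa\ge cb'\ge T(b')+1$.
3. If $y(b')=1-1/b'$, the energy inside $b'$ is at least $T(b')-C/b'$ by (6). Moreover $\kappa\ge(C+1)/b'$. When $b-b'$ exceeds a large constant $L$, this follows from $\kappa\ge c\log(b/b')$. Otherwise it follows from the gradient term, $\kappa\ge\pi(K-2)^2/Lb$, for large $K$.

Each case gives (7).

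These bounds also provide a good core profile. For a sufficiently large $b$, take a profile with $y(b)=1$ and $I_b[y]\le T(b)+1/4R$. It exceeds $1/4$ beyond $r_1$, because of the cost $cb'$ of a rise. By (5), $I_r[y]\le T(r)+1/4R+C/r^2<\hat T(r)$ for $r_0\le r\le R$, so (7) forces $y>\eta$ there. Let $f$ equal $y$ up to $R/2$ and then rise linearly to $1$ over a unit length. Using (6) as well, we have for all $r>0$
$$1-f(r)\le C/r,\qquad \big|I_r[f]-T(r)\big|\le C/r,\tag{8}$$
and $f>1/2$ for $r\ge r_0$.

Next we account for the Laplace pressure. For small $\mu>0$, let $W_\mu=W-\mu n$ have its minimum $-p$ at $u_+=1+O(\mu)$, where $u_+>1$. For $0\le t\le1$ define
$$\chi_0(t)=\frac2\sigma\int_0^t\!\sqrt W,\qquad u_+^2g(t)^2=W_\mu(u_+t)+p\chi_0(t),\qquad \tilde\sigma\chi(t)=2u_+^2\int_0^t g,$$
with $\tilde\sigma$ fixed by $\chi(1)=1$.

The difference $u_+^2g^2-W$ has double zeros at $0$ and $1$, and its second derivative is $O(\mu)$. Therefore $g=\sqrt W\,[1+O(\mu)]$, which is comparable to $t(1-t)$. It follows that $\tilde\sigma=\sigma+O(\mu)$ and $\chi-\chi_0=O(\mu)g^2$, so that
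$$W_\mu(u_+t)=u_+^2g^2\,[1+O(\mu^2)]-p\chi(t).\tag{9}$$
We fix $\mu=O(1/R)$ by the condition $\lambda\equiv p/\tilde\sigma=2/R$.

Let $\Omega=\mathcal E-(\mu_0+\mu)N$ and $\mathcal V=4\pi R^3/3$, and define
$$G(R)=4\pi R^2+4\pi\ell R(\Lambda-1)-\pi\ell^2\big(\tfrac23\Lambda^3-\Lambda^2\big).$$
We shall prove that, at fixed $N$,
$$\inf\Omega=\tilde\sigma\,[G(R)-\lambda\mathcal V]+O(\Lambda),\tag{10}$$
and that the same holds without the vortex if $G$ is replaced by $4\pi R^2$. Subtraction then gives (4).

The upper bound in (10) comes from a deformed sphere. In spherical coordinates $(\varrho,\theta)$ its surface is
$$\varrho_0(\theta)=R_1+h(\theta),\qquad h=\sum_l h_lP_l(\cos\theta),$$
$$h_l=-\ell c_l(\Lambda-H_l),\qquad c_l=\frac{2l+1}{(l-1)(l+2)} .$$
Here $H_l=1+\frac12+\dots+\frac1l$, and the sum runs over even $l$ from $2$ to $R/\Lambda^2$. Since $|dP_l/d\theta|\le\min(l,l^2\sin\theta)$, we have
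$$|h|\le C\Lambda^2,\qquad |h'|\le CR/\Lambda,\qquad \int_0^\pi\frac{|h'|}{\sin\theta}\,d\theta\le CR .$$

Let $Q'=-g(Q)$ with $Q(0)=1/2$. We cut off the exponential tails of $Q(s)$ at $|s|=C\Lambda$, at a cost $O(1)$. The trial state is
$$u=u_+\min(f,v),\qquad v=Q(\varrho-\varrho_0).$$
By (8) it contains $4\pi\rho_0R_1^3/3+O(R^2)$ atoms, so some $R_1=R+O(1)$ gives exactly $N$.

Write $j=f'^2+W(f)+An(f)/r^2$ and $D_0=u_+^2|\nabla v|^2+W_\mu(u_+v)\ge-p$. Where $f\le v$, the density of $\Omega$ is at most $-p+(1+C\mu)j+C\mu(1-f)^2$. Where $v<f$, it is $D_0$ plus a flow term that is at most $(1+C\mu)j$.

In the outer layer $\varrho>\varrho_0$, the terms other than $D_0$ contribute $O(\Lambda)$. For $r<r_0$ this is because the layer has thickness $C\Lambda$. For $r>r_0$ the flow term is at most $Ce^{-c(\varrho-\varrho_0)}/r^2$. Using (8) for the terms proportional to $\mu$, we obtain
$$\Omega\le\int D_0+\int_{\varrho<\varrho_0}j+O(\Lambda).\tag{11}$$

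By (9), $\int D_0$ equals, up to $O(1)$, the average over the probability measure $-d\chi(Q(s))$ of the solid-angle integral
$$\tilde\sigma\int\Big[(\varrho_0+s)^2-\tfrac\lambda3(\varrho_0+s)^3+\tfrac12h'^2\Big]d\omega .$$
Expanding about $R$, and using $\lambda=2/R$ and $\int h\,d\omega=0$, we find
$$\int D_0=\tilde\sigma\Big[4\pi R^2-\lambda\mathcal V+2\pi\sum_l h_l^2/c_l\Big]+O(1).\tag{12}$$

The second integral in (11) is $\int I_r[f]\,dz$ along a meridian. By (8) and the bounds on $h'$, replacing $I_r[f]$ with $T(r)$ costs $O(1)$. With $x=\cos\theta$ and polar radius $\varrho_p=R_1+\sum h_l$, integration by parts gives
$$\int_{-1}^1\log\frac{\varrho_0}{a}\;d(x\varrho_0)=2\varrho_p\Big(\log\frac{\varrho_p}a-1\Big)+2R_1,$$
$$\int_{-1}^1\tfrac12\log(1-x^2)\;d(x\varrho_0)=2R_1(\log2-1)+2\sum_l h_l(\log2-H_l).$$
The second line uses $\int_{-1}^1(1-P_l)\,dx/(1-x^2)=2H_l$ for even $l$. Thus
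$$\int_{\varrho<\varrho_0}j=4\pi\sigma\ell\Big[R(\Lambda-1)+\sum_l h_l(\Lambda-H_l)\Big]+O(\Lambda).\tag{13}$$

Up to $O(1)$, the terms in $h_l$ in (12) and (13) add up to
$$-2\pi\sigma\ell^2\sum_l c_l(\Lambda-H_l)^2 .\tag{14}$$
Now $c_l=(H_l-H_{l-2})-[1/l-1/(l+2)]$. The first part gives a Riemann sum equal to $\Lambda^3/3+O(\Lambda)$. The second gives $-\Lambda^2/2+O(\Lambda)$. This proves the upper bound. Without the vortex, one takes $f=1$ and $h=0$.

For the lower bound we must treat an arbitrary density. By approximation we may take $u$ smooth and compactly supported, and we may assume $\mathcal E-\mu_0N\le CR^2$. Now put $v=\min(u/u_+,1)$. Then
$$\int\Big[W(v)+\frac{n(u)}{r^2}\Big]\le CR^2,\qquad\int\frac{\chi(v)}r\le\int|\nabla\chi(v)|\le CR^2.\tag{15}$$
Also $\Omega\ge\int D+Y$, where
$$D=u_+^2|\nabla v|^2+W_\mu(u_+v)+An(u_+v)/r^2,\qquad Y=\int_{u>u_+}[W_\mu(u)+p]\ge0 .$$

We shall count the surface energy of the level $v=t$ only outside the radius
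$$r_t=\max\{r_0,\;K/(1-t)\}.$$
The region $r>r_v$ is the one in which $r>r_0$ and $v<\eta(r)$. We have $n(v)\ge\rho_0\chi(v)-Cv^2(1-v)$ and $v^2(1-v)\le Cr_vg^2$. Hence (9) gives, in this region,
$$D\ge \omega_v(r)\,u_+^2(|\nabla v|^2+g^2)+(\sigma\ell/r^2-p)\chi(v),\tag{16}$$
with $\omega_t(r)=1-C_1(r_t/r^2+R^{-2})$. The constant $C_1$ does not depend on $r_0$, so $\omega_t$ is as close to $1$ as we wish. Where $r>r_0$ and $v\ge\eta$, we have, as in (5),
$$D\ge-p+\sigma\ell/r^2-C/r^4.\tag{17}$$

Let $F(r)=(1-C_2\mu)\hat T(r)-p\pi r^2$, with $C_2$ a large constant. We claim that in every plane of constant $z$
$$\int D\,2\pi r\,dr\ge\int_{r>r_v}\Big[2\pi r\,\omega_vu_+^2(|\nabla v|^2+g^2)-F\,\partial_r\chi(v)\Big]dr.\tag{18}$$
Let $b$ be the infimum of the radii $r>r_0$ at which $v<\eta$. Integrating $F\,\partial_r\chi(\min(v,\eta))$ by parts, we can write the last term of (18) as
$$F(b)\chi(v(b))+\int_{r>b,\,v<\eta}F'\chi(v)\,dr+\int_{r>b,\,v\ge\eta}[F\chi(\eta)]'\,dr .$$
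The first integral is covered by (16). The second is covered by (17), because
$$[F\chi(\eta)]'\le F'+CK^2\Big(\frac{\log r}{r^{3}}+\frac\mu r\Big).$$
The term $-1/r^2$ in $\hat T'$ absorbs the errors of order $r^{-3}\log r$, and $C_2$ absorbs the error $\mu/r$.

The boundary term is paid for by the disc $r<b$. Suppose first that $v(b)=\eta(b)$. Since $W_\mu(u_+v)\ge(1-C\mu)W(v)-p$, Eq. (7) bounds the energy of the disc below by $(1-C\mu)\hat T(b)-p\pi b^2$. This is enough, because $pb^2[1-\chi(\eta(b))]\le C\mu$.

Otherwise $b=r_0$. We then use $W_\mu(u_+v)\ge W(v)-C\mu v^2$ and absorb the last term in the flow energy. By (7) and $\chi\le Cv^2$, the disc has energy at least $(1-C\mu)\hat T(r_0)\chi(v(r_0))$. This proves (18).

We now integrate (18) over $z$ and apply the coarea formula, using
$$u_+^2(|\nabla v|^2+g^2)=u_+^2(|\nabla v|-g)^2+\tilde\sigma|\nabla\chi(v)| .$$
Let $\zeta_t(r)$ be the total vertical length of the set $\{v>t\}$ at radius $r$. Let $\Sigma_t$ be the part of the surface $v=t$ with $r>r_t$, and $|\Sigma_t|$ its area. With $\tau=(1-C_2\mu)\hat T/\tilde\sigma$, the result is
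$$\Omega\ge Y+\frac12\int_{r>r_v}(|\nabla v|-g)^2+\tilde\sigma\int_0^1(J_t-\lambda\mathcal V_t)\,d\chi(t),\tag{19}$$
$$J_t=\int_{\Sigma_t}\omega_t\,dS-\int_{r_t}^\infty\tau\,d\zeta_t,\qquad \mathcal V_t=-\int_{r_t}^\infty\pi r^2\,d\zeta_t\equiv\tfrac43\pi R_t^3 .$$
Since $\tau$ is positive and increasing, its contribution to $J_t$ is nonnegative. In particular $J_t\ge|\Sigma_t|/2$.

Each level is now a capillary problem with a sharp surface. We show that, for $R/2\le R_t\le2R$,
$$J_t\ge G(R_t)-C(r_t^2+\Lambda r_t).\tag{20}$$
We may assume $J_t\le G(R_t)$ and $r_t\le R/r_0$, since otherwise there is nothing to prove.

Continue $\zeta=\zeta_t$ as a constant inside $r_t$. The body $|z|<\zeta/2$ has volume $\mathcal V_t$ and area at most $|\Sigma_t|+2\pi r_t^2$. For large $r_0$ and $R$, this exceeds $4\pi R_t^2$ by an arbitrarily small fraction $\epsilon$. The quantitative isoperimetric inequality [15] states that such a body differs from a ball by a volume fraction at most $C\sqrt\epsilon$. By axial symmetry, the ball can be centered on the axis.

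Two facts follow. First, $\zeta(r'')\ge R_t$ for some $r''\in[R_t/100,R_t/50]$. Second, $\zeta$ has no zero in $[R_t/100,\,0.9R_t]$. Such a zero would split the body into two parts, each holding at least a fixed share of the volume, and their total area would be too large. Let $b$ now denote the first zero beyond $0.9R_t$. The area bound gives $b\le2R_t$.

Put $w=2\pi r\omega_t$ and $q=\lambda_b\pi r^2-\tau$, with $\lambda_b$ chosen so that $q(b)=w(b)$. With $x=r/b$ and $k=\log(b/a)$, substitution gives, for $r_t\le r\le b$,
$$\lambda_b=\frac2b+\frac{2\ell k}{b^2}+O\Big(\frac{r_t+\Lambda}{R^3}\Big),$$
$$\frac qw=x-\frac\ell r\big[k(1-x^2)+\log x\big]+(1-x)\,O\Big(\frac{r_t}{r^2}+\frac\Lambda{Rr}\Big).\tag{21}$$
For large $r_0$ and $R$ we have $|q/w-x|\le(1-x)/2$, so $|q|\le w$.

A vertical line that meets $\{v>t\}$ crosses its boundary at least twice. Hence
$$J_t-\lambda_b\mathcal V_t\ge\int_{r_t}^\infty\Big[w\sqrt{4\cdot\mathbf 1_{\zeta>0}+\zeta'^2}+q\zeta'\Big]dr .$$
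The part beyond $b$ is nonnegative. Indeed, by the isoperimetric inequality its ratio of area to volume is at least $3/R_t$, whereas $\lambda_b\le2.3/R_t$. On $(r_t,b)$ the integrand is nonnegative, and by the Cauchy–Schwarz inequality it is at least $2\sqrt{w^2-q^2}$ wherever $\zeta>0$.

A hole near the axis does not lower this bound. If $r'$ is the last zero of $\zeta$ below $r''$, we lose at most $2\pi r'^2$ inside $r'$. On $(r',r'')$ we write $q\zeta'=(q-r')\zeta'+r'\zeta'$. There $|q|+r'\le w/2$, so shifting $q$ in the square root loses at most $2r'r''$. The extra term gains $r'\zeta(r'')\ge r'R_t$, which exceeds both losses. In all cases, therefore,
$$J_t\ge\lambda_b\mathcal V_t+2\int_{r_t}^b\sqrt{w^2-q^2}\,dr.\tag{22}$$

We expand the square root about $q/w=x$, using (21). The third-order remainder is bounded by $C\int r^{-2}\log^3r\,dr=O(1)$. The weight $\omega_t$, the error term in (21), and the lower limit together cost $O(r_t^2+\Lambda r_t)$. The terms of order zero and one give
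$$\tfrac43\pi b^2+4\pi\ell b\,(k/3+\log2-1).$$
The second-order term is at least
$$-2\pi\ell^2\int_{a/b}^1\frac{[k(1-x^2)+\log x]^2}{x(1-x^2)^{3/2}}\,dx=-2\pi\ell^2\Big[\frac{k^3}3+(\log2-1)k^2\Big]+O(k).$$
To see the equality, write the integrand as $(k+\log x)^2/x+k^2(\sqrt{1-x^2}-1)/x$, plus terms whose integral is $O(k)$.

Up to the allowed error, the right side of (22) is thus at least
$$\frac{8\pi R_t^3}{3b}+\frac{4\pi b^2}3+\frac{8\pi\ell kR_t^3}{3b^2}+4\pi\ell b\Big(\frac k3+\log2-1\Big)-2\pi\ell^2\Big[\frac{k^3}3+(\log2-1)k^2\Big].$$
Put $b=R_t+\delta$. The first two terms equal $4\pi R_t^2+4\pi\delta^2(b+2R_t)/3b$, and the others have derivative $O(\Lambda)$. The minimum therefore lies at $\delta=O(\Lambda)$.

In that range the dependence on $\delta$ is $4\pi\delta^2-4\pi\ell k\delta+O(\Lambda)$, whose minimum is $-\pi\ell^2k^2+O(\Lambda)$. Adding the value at $\delta=0$, where $k=\log(2R_t/a)-\log2$, we obtain $G(R_t)+O(\Lambda)$. This proves (20).

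It remains to show that the different levels enclose nearly the same volume. Define
$$\psi(\Delta)=\min\big(\Delta^2/R^4,\;|\Delta|/R\big)+\Lambda|\Delta|/R^2,$$
which satisfies $\psi(\Delta+\Delta')\le4\psi(\Delta)+4\psi(\Delta')$. As a function of the volume, $G(R_t)-\lambda\mathcal V_t$ has slope $O(\Lambda/R^2)$ at $\mathcal V$ and second derivative $O(R^{-4})$. We use (20) when $|\mathcal V_t-\mathcal V|\le\mathcal V/2$, and $J_t\ge0$ otherwise. This gives
$$J_t-\lambda\mathcal V_t\ge G(R)-\lambda\mathcal V-C\big[r_t^2+\Lambda r_t+\psi(\mathcal V_t-\mathcal V)\big].\tag{23}$$

Let $U_t$ be the volume of $\{v>t,\ r>r_t\}$. Then
$$0\le\mathcal V_t-U_t=\pi r_t^2\zeta_t(r_t)\le r_t|\Sigma_t|/2 .$$
The levels with $r_t>R/4$ have total weight $O(R^{-2})$. On them $d\chi\le Cr_t^{-3}dr_t$ and $\zeta_t\le\zeta_{1/2}$, so they contribute at least $-C\lambda R^{-2}U_{1/2}\ge-C$ to (19). From now on we keep only the other levels, for which
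$$\int(r_t^2+\Lambda r_t)\,d\chi\le C\Lambda .$$

Call a level *bad* if $|\Sigma_t|>C_3R^2$, with $C_3$ large. On a level that is not bad, $\mathcal V_t-U_t\le Cr_tR^2$, so (23) holds with $\psi(U_t-\mathcal V)$ in place of $\psi(\mathcal V_t-\mathcal V)$. On a bad level, $J_t-\lambda\mathcal V_t\ge|\Sigma_t|/4-\lambda U_t$, which gives the same inequality with a surplus $|\Sigma_t|/8$. Hence
$$\Omega\ge\tilde\sigma[G(R)-\lambda\mathcal V]+c\,\Xi-C\Lambda-C\int\psi(U_t-\mathcal V)\,d\chi,\tag{24}$$
where
$$\Xi=Y+\int_{r>r_v}(|\nabla v|-g)^2+\int_{\rm bad}|\Sigma_t|\,d\chi .$$

The surplus $\Xi$ controls the last term. Let $Z$ be the region where $r>r_v$ and $r_v\le R/4$. Let $B\subset Z$ be the set where $|\nabla v|<g/2$ or $v$ is a bad level. At each point of $B$ either $g^2\le4(|\nabla v|-g)^2$, or the level is bad and $g^2\le2g|\nabla v|$. Therefore $\int_Bg^2\le C\Xi$.

In $Z\setminus B$, the volume between the levels $t$ and $t+dt$ is at most $CR^2dt/g(t)$. By (15), the set $\{v>1/2,\ r<r_t\}$ has volume at most $Cr_tR^2$. It follows that
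$$|U_t-U_{1/2}|\le CR^2\big(r_t+|\log [t(1-t)]|\big)+B_t,$$
where $B_t$ is the volume of the part of $B$ in which $v$ lies between $t$ and $1/2$. Moreover $\int B_t\,d\chi\le C\int_Bg^2\le C\Xi$.

Finally we compare $\rho_0U_{1/2}$ with $N=\rho_0\mathcal V$. By (15), the regions $r<r_0$ and $v\le1/2$ hold $O(R^2)$ atoms. In the rest of space, whose volume is $O(R^3)$, the density differs from $\rho_0$ in three ways.

1. The compression $u_+-1$ accounts for $O(R^2)$ atoms.
2. The deficit $1-v$ accounts for $O(R^2)$ atoms in $Z\setminus B$, and for at most $C(R^3\Xi)^{1/2}$ in $B$. Outside $Z$ we have $1-v\le K/r+4K/R$, which gives $O(R^2)$ by (15).
3. Where $u>u_+$, the excess is at most $C[(R^3Y)^{1/2}+Y]$ atoms, by $W''(1)>0$ and the growth of $W$.

Thus $|U_{1/2}-\mathcal V|\le C[R^2+(R^3\Xi)^{1/2}+\Xi]$. Combining these estimates,
$$\int\psi(U_t-\mathcal V)\,d\chi\le C\Lambda+C\Lambda\,\Xi/R .$$
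For large $R$ the last term is absorbed by $c\,\Xi$ in (24), and the lower bound in (10) follows.

Without the vortex the same argument applies with $r_t=0$ and $\tau=0$. In that case (19) follows directly from (9), and (20) is the ordinary isoperimetric inequality. The proof of (4) is complete.

We now add a dopant X on the axis, through a term $\int\rho V_{\rm X}$ in (2). We assume that $V_{\rm X}$ is bounded below and integrable outside some ball, which allows a hard core and a van der Waals tail.

In the upper bound, we cut the trial density off inside that ball, which changes the energy and the number of atoms by $O(1)$. In the lower bound, $W/n\to\infty$ gives $\int\rho V_{\rm X}\ge-C-Y/2$, and the remaining $Y/2$ is all that the proof needs. Equation (10) and its vortex-free version therefore hold for doped drops too. In the notation of Ref. [4], both
$$\Delta E^{\rm X}_{\rm V}=E_{\rm X+V}-E_{\rm X}\qquad\text{and}\qquad S_{\rm X+V}=E_{\rm X+V}-E$$
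are given by (4). Only the constant in the remainder depends on the dopant.

The critical size is obtained in Ref. [4] from $\Delta E_{\rm V}(N_{\rm cr})=E_b$. Here $E_b=-(S_{\rm X}+\delta_{\rm X})$ combines the solvation and pinning energies of the dopant, taken as constants. Let $R_b$ solve the hollow-core equation $4\pi\sigma\ell R_b(\Lambda_b-1)=E_b$, with $\Lambda_b=\log(2R_b/a)$. The left side has slope $4\pi\sigma\ell\Lambda_b$, so (4) gives
$$R_{\rm cr}=R_b+\ell\Big(\frac{\Lambda_b^2}6-\frac{\Lambda_b}4\Big)+O(1)\qquad(E_b\to\infty).\tag{25}$$
The rigid-sphere estimate of the critical radius is too small by a diverging amount, whereas the error in (25) stays bounded.

To indicate the size of these effects, we take the helium parameters of Ref. [7]: $\rho_0=0.0218$ Å$^{-3}$, $\sigma=0.272$ K Å$^{-2}$, and $a=0.607$ Å. Then $\ell\simeq0.49$ Å. The coefficient of $N^{1/3}\log N$ in (4) is $1.23$ K, against the fitted value $\beta=1.445$ K [4].

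The $l=2$ term of (14) alone gives gains of $3.9$ K at $N=10^3$ and $13.1$ K at $N=10^6$, close to the ellipsoidal values $3.74$ K and $12.9$ K of Ref. [7]. That term grows only as $\Lambda^2$, so an ellipsoid captures a vanishing fraction of the relaxation energy at large $N$. The new terms in (4) amount to about $-7$ K and $-30$ K at these two sizes, compared with pinning energies of $4$–$8$ K [4]. These figures are only indicative, since we have not determined the constant in the remainder.

In conclusion, we have proved a liquid drop formula for pure and doped droplets with an axial vortex, with an error $O(\log N)$. Its two new terms depend on the microscopic functional only through the density, the surface tension, and the bulk core parameter. The proof covers zero-range functionals. We expect the same formula for finite-range ones such as that of Ref. [4], but have not proved it. The coefficient of $\log N$ also remains to be found.

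---

[1] L. F. Gomez, E. Loginov, and A. F. Vilesov, Phys. Rev. Lett. **108**, 155302 (2012).

[2] L. F. Gomez *et al.*, Science **345**, 906 (2014).

[3] F. Ancilotto *et al.*, Int. Rev. Phys. Chem. **36**, 621 (2017).

[4] F. Dalfovo, R. Mayol, M. Pi, and M. Barranco, Phys. Rev. Lett. **85**, 1028 (2000).

[5] E. Sola, J. Casulleras, and J. Boronat, arXiv:0706.2125 (2007).

[6] G. H. Bauer, R. J. Donnelly, and W. F. Vinen, J. Low Temp. Phys. **98**, 47 (1995).

[7] K. K. Lehmann and R. Schmied, Phys. Rev. B **68**, 224520 (2003).

[8] K. C. Harvey and A. L. Fetter, J. Low Temp. Phys. **11**, 473 (1973); E. B. Sonin and A. J. Manninen, Phys. Rev. Lett. **70**, 2585 (1993).

[9] G. M. Seidel and H. J. Maris, Physica B **194–196**, 577 (1994).

[10] B.-D. Le, arXiv:2610.24565 (2026).

[11] S. Stringari and J. Treiner, Phys. Rev. B **36**, 8369 (1987).

[12] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

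[13] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[14] G. Leoni and R. Murray, Arch. Ration. Mech. Anal. **219**, 1383 (2016).

[15] N. Fusco, F. Maggi, and A. Pratelli, Ann. of Math. **168**, 941 (2008).
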